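# Instability of every vortex of the nonlinear Dirac equation in Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the massless nonlinear Dirac equation (NLDE) for bosons in a honeycomb optical lattice has no stable rotationally symmetric vortex, whatever the winding number, chemical potential or amplitude. The vortices fall into three classes, each with its own instability. On a constant background, which also covers skyrmions and line solitons, the growth rate is at least half the chemical potential. Algebraic ring-vortices have a purely growing mode. Vortices with Bessel tails have infinitely many unstable modes, produced by backward four-wave mixing far from the core. In every case the linear instability implies nonlinear orbital instability.

---

Dirac points allow cold atoms and photonic lattices to imitate interacting relativistic fields. Whether the resulting coherent structures can be observed depends on their stability. For the honeycomb NLDE [1], Haddad and Carr [2] introduced relativistic linear stability equations (RLSE) and computed the lowest mode of six localized configurations. For the vortex/soliton they found a growth rate of only $0.002\,n_0U$, where $n_0$ is the density and $U$ the interaction strength. Later computations in a weak trap predicted lifetimes of 1 to 10 s for most vortices [3], and the vortex families were extended to arbitrary winding [4].

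Borrelli and Frank [5] classified the zero-energy vortices of closely related equations and found their decay rates, without addressing stability. Instabilities of extended states near a Dirac point were reported in [6,7]. Results on localized states mostly concern massive equations. They include numerical spectra of Soler vortices [8], and instability theorems in the nonrelativistic limit [9] and for long transverse waves on line solitons [10]. In scalar optics, the instability of nonlinear Bessel beams has been studied numerically [11]. We know of no earlier proof of stability or instability for any vortex of the massless honeycomb NLDE.

In this Letter we settle the question for all rotationally symmetric vortices of the untrapped equation. The arguments are analytic and assume neither weak nonlinearity nor a particular winding number.

## Stability Equations and Main Result

We set $\hbar=c_l=1$, where $c_l$ is the effective speed of light, and absorb $U>0$ into the field. The NLDE is

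$$i\partial_t\Psi=D\Psi+\mathrm{diag}(|\Psi_A|^2,|\Psi_B|^2)\Psi,\qquad D=-i(\sigma_x\partial_x+\sigma_y\partial_y).\tag{1}$$

Let $\Psi=e^{-i\mu t}\psi$ be a bounded stationary solution. By elliptic regularity all derivatives of $\psi$ are bounded. Put $\rho=\mathrm{diag}(|\psi_A|^2,|\psi_B|^2)$ and $\Delta=\mathrm{diag}(\psi_A^2,\psi_B^2)$. A perturbation $ue^{-iEt}+\bar ve^{i\bar Et}$ of $\psi$ obeys $\mathcal L(u,v)=E(u,v)$, where

$$\mathcal L=\mathcal L_0+Q,\qquad \mathcal L_0=\begin{pmatrix}D-\mu&0\\0&\mu-\bar D\end{pmatrix},\qquad Q=\begin{pmatrix}2\rho&\Delta\\-\bar\Delta&-2\rho\end{pmatrix}.\tag{2}$$

The bar denotes complex conjugation. The RLSE printed in [2] contain further phase-gradient terms, which do not arise on linearizing (1). We use the exact linearization (2), on $L^2(\mathbb R^2)$ with domain $H^1$.

The growth rate is $\mathcal G=\sup\mathrm{Im\,spec}\,\mathcal L$. The anti-Hermitian part of $\mathcal L$ has norm $\|\rho\|_\infty$, so

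$$\mathcal G\le\|\rho\|_\infty.\tag{3}$$

As in [2,4], a *vortex* is a nonzero stationary solution, regular at the origin, of the form

$$\psi=\big(f(r)e^{i(l-1)\theta},\ ig(r)e^{il\theta}\big),\qquad l\in\mathbb Z,\quad f,g\text{ real}.\tag{4}$$

We say that $\psi$ has a *constant background* $c\neq0$ if $\psi(\cdot+\mathbf r_n)\to c$ uniformly on compact sets for some sequence of points $\mathbf r_n$.

**Theorem.** *Every vortex is bounded and has $\mathcal G>0$. More precisely, it belongs to one of the following classes.*

1. *It has a constant background. Then $\mu>0$ and $\mathcal G\ge\mu/2$, and $\mathcal G\ge\mu$ if both components of $c$ are nonzero. These bounds hold for every bounded stationary solution with a constant background, symmetric or not.*
2. *It is an algebraic ring-vortex with $\mu=0$. Then $\mathcal L$ has an eigenvalue $i\lambda$ with $\lambda>0$.*
3. *It has $\mu\neq0$ and a Bessel tail, $|\psi|^2\sim2\gamma/r$ with $\gamma>0$. Then $\mathcal L$ has eigenvalues $E_n$ with angular momenta $|m_n|\to\infty$ such that $|m_n|E_n\to i|\mu|\lambda_0$, where $\mathrm{Re}\,\lambda_0>0$.*

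*Whenever $\mathcal G>0$, there is $\varepsilon_0>0$ such that arbitrarily small $H^2$ perturbations of $\psi$ evolve under (1) to an $H^2$ distance at least $\varepsilon_0$ from every stationary solution with the same $\mu$.*

## Uniform and Moving Backgrounds

Consider first $\psi=\sqrt{n_0}\,e^{iqx}(1,1)$, with $\mu=q+n_0$. Take $u\propto e^{iqx+i\mathbf k\cdot\mathbf r}$ and $v\propto e^{-iqx+i\mathbf k\cdot\mathbf r}$. With $L=q(\sigma_x-1)+k_y\sigma_y$, the amplitudes satisfy

$$(E-k_x\sigma_x)(u-v)=(L+2n_0)(u+v),\qquad (E-k_x\sigma_x)(u+v)=L(u-v).$$

Evaluating the determinant in the eigenbasis of $\sigma_x$ gives

$$(E^2-k^2)^2=4(q-n_0)\big[q(E-k_x)^2-n_0k_y^2\big].\tag{5}$$

Unlike the real dispersion relation of [2], Eq. (5) has complex roots for every $q\ne n_0$:

- For $q<n_0$, set $k_x=0$. The product of the two roots $E^2$ is $k^4-4n_0(n_0-q)k^2$, which is negative for small $k$.
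- For $q>n_0$, let $k\to\infty$ at angle $\vartheta$ to the $x$ axis. Two roots satisfy $(E-k)^2\to(q-n_0)[q(1-\cos\vartheta)^2-n_0\sin^2\vartheta]$, which is negative for small $\vartheta\neq0$.

A nonzero constant solution requires $\mu>0$ and $|c_A|^2,|c_B|^2\in\{0,\mu\}$. Up to a phase, a rotation and a reflection, it is $\sqrt\mu\,(1,1)$ or $\sqrt\mu\,(1,0)$.

In the first case, (5) with $q=0$ and $\mathbf k=(0,\mu)$ has the root $E=i\mu$.

In the second case take $\mathbf k=(0,k)$. Then $E^2$ is an eigenvalue of $(k\sigma_y-\mu+\rho)(k\sigma_y-\mu+3\rho)$. This matrix has trace $2k^2+\mu^2$ and determinant $k^2(k^2+2\mu^2)$, so

$$E^2=k^2+\tfrac12\mu^2\pm i\mu\sqrt{k^2-\mu^2/4}.\tag{6}$$

Thus $|\mathrm{Im}\,E|\to\mu/2$ as $k\to\infty$. The rate is already $0.34\mu$ at $k=\mu$, so the instability occurs on the scale of the healing length.

Now let $\psi$ have a constant background $c$. Passing to the limit in (1) shows that $c$ is itself a solution. Multiply one of its plane-wave modes by a smooth cutoff of width $d$ centered at $\mathbf r_n$. Letting first $n\to\infty$ and then $d\to\infty$ gives approximate eigenvectors of $\mathcal L$. Hence the roots found above lie in $\mathrm{spec}\,\mathcal L$, which proves the bounds in part 1.

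## Classification of Vortices

The reflection $\psi(x,y)\to\sigma_x\psi(x,-y)$ sends $l$ to $1-l$. We may therefore assume $\kappa\equiv l-\frac12\ge\frac12$. The profiles satisfy

$$f'=\frac{l-1}{r}f+(g^2-\mu)g,\qquad g'=-\frac lr g-(f^2-\mu)f.\tag{7}$$

Define

$$z=f+ig,\qquad H=\tfrac14(f^4+g^4)-\tfrac\mu2|z|^2,\qquad P=fH_f+gH_g,\qquad \mathcal H=H+\kappa fg/r.$$

Then (7) gives

$$\mathcal H'=-\frac P{2r}-\frac{2\kappa fg}{r^2}.\tag{8}$$

For $r\ge1$ and large $|z|$ the right side is negative, so $z$ is bounded.

*Zero chemical potential.* Put $(F,G)=\sqrt r\,(f,g)$. As in [5], the quantity $\kappa FG+\frac14(F^4+G^4)$ is conserved, and it vanishes by regularity at the origin. It follows that $\tau=-G/F$ obeys $r\tau'=2\kappa\tau$ and that $F^2=4\kappa\tau/(1+\tau^4)$. Up to a sign and a dilation, we recover the algebraic ring-vortices of [4]:

$$\varphi\equiv(F,G)=\frac{c_\kappa r^\kappa}{\sqrt{1+r^{8\kappa}}}\,(1,-r^{2\kappa}),\qquad c_\kappa=2\sqrt\kappa.\tag{9}$$

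*Nonzero chemical potential.* Let $\Omega$ be the set of limit points of $z(r)$ as $r\to\infty$. It is compact, connected and invariant under the limiting system $f'=H_g$, $g'=-H_f$.

The set $\Omega$ must contain an equilibrium. Otherwise every orbit in $\Omega$ is a closed regular level curve of $H$, on which
$$\oint P\,dr=\oint(g\,df-f\,dg)=\pm2\times\text{(enclosed area)}\neq0.$$
By continuity, compactness and connectedness, the mean of $P$ then has one sign on $\Omega$ and is bounded away from zero, and the periods are bounded. So for some $T$, the integral $\int_r^{r+T}P(z)\,dr$ has a fixed sign and stays away from zero for all large $r$. By (8), $\mathcal H$ would diverge logarithmically, a contradiction.

If $\Omega$ contains a nonzero equilibrium, then $\psi$ has a constant background along the positive $x$ axis.

Otherwise $0\in\Omega$. For small $|z|$ and large $r$,

$$\mathcal H=-\tfrac\mu2|z|^2\big(1+O(|z|^2+r^{-1})\big),\qquad \mathcal H'=-\frac{\mathcal H}r\big(1+O(|z|^2+r^{-1})\big).$$

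Once $z$ enters this region it stays there, and $|z|^2=O(r^{-1/2})$. Then $(\ln|r\mathcal H|)'$ is integrable, so $r|z|^2\to2\gamma$ with $0<\gamma<\infty$. Equation (7) also gives $(\arg z)'=\mu+O(1/r)$. Therefore

$$f^2,\ g^2=\frac\gamma r\big[1\pm\cos(2\mu r+\omega(r))\big]+o(1/r),\qquad \omega'=O(1/r).\tag{10}$$

This establishes the three classes.

The same limiting system governs the real line solutions $\psi=(f(x),ig(x))$. The origin is a strict local extremum of $H$. Every nonperiodic line solution therefore tends to a nonzero constant and is covered by part 1.

## Instability of Ring-Vortices

We use an orientation argument for an Evans function, in the tradition of [12]. For the solution (9), set
$$u=r^{-1/2}\big(\zeta_1e^{i(l-1)\theta},\,i\zeta_2e^{il\theta}\big),\qquad v=\bar u,\qquad E=i\lambda,\quad\lambda>0.$$
The eigenvalue problem becomes

$$D_\kappa\zeta+\rho(2\zeta+\bar\zeta)=i\lambda\zeta,\qquad D_\kappa\zeta=\big(\zeta_2'+\kappa\zeta_2/r,\ -\zeta_1'+\kappa\zeta_1/r\big).\tag{11}$$

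Here $\rho$ is bounded and $O(r^{-1-2\kappa})$ at infinity. We write $[a,b]=a_1b_2-a_2b_1$, so that $[a,b]'=a\cdot D_\kappa b-b\cdot D_\kappa a$.

For $\rho=0$, with $t=\lambda r$, Eq. (11) has the solutions

$$j\propto\sqrt t\,\big(I_{\kappa-1/2}(t),\,iI_{\kappa+1/2}(t)\big),\qquad k\propto\sqrt t\,\big(iK_{\kappa-1/2}(t),\,K_{\kappa+1/2}(t)\big).$$

We normalize them by $j\sim(r^\kappa,0)$ and $k\sim(0,r^{-\kappa})$ as $t\to0$, which gives $[j,k]=1$. Uniformly in $\lambda\ge0$, $|k|$ and $1/|j|$ are comparable to the decreasing function $h(r)=(\lambda+1/r)^\kappa e^{-\lambda r}$, and $h\le Cr^{-\kappa}$.

The free propagator from $r'$ to $r<r'$ is thus bounded by $Ch(r)/h(r')$. For each $a\in\mathbb C$, Volterra iteration from infinity gives a unique solution of (11) with

$$|\zeta-ak|\le C|a|\,h(r)\int_r^\infty|\rho|\,dr'.\tag{12}$$

It is real-linear in $a$ and continuous in $\lambda\ge0$. Define the real-linear map

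$$M_\lambda(a)=\lim_{r\to0}r^\kappa\zeta_2=a+\int_0^\infty j\cdot\rho(2\zeta+\bar\zeta)\,dr,$$

where the second form follows by integrating $[j,\zeta]'$.

In the variable $\ln r$, Eq. (11) is an integrable perturbation, near $r=0$, of a constant system with exponents $\pm\kappa$. By Levinson's theorem [13], $M_\lambda(a)=0$ implies $\zeta=O(r^\kappa)$. Then $u$ is bounded at the origin and decays exponentially, so it is an $H^1$ eigenfunction. It therefore suffices to show that $\det M_\lambda$ changes sign.

*Large $\lambda$.* Take $\lambda>\|\rho\|_\infty$ and replace $\rho$ by $s\rho$ with $0\le s\le1$. The argument for (3) excludes an eigenvalue for every $s$. The map $M_\lambda$ is continuous in $s$ and is the identity at $s=0$. Hence $\det M_\lambda>0$.

*Small $\lambda$.* Writing $\zeta=\xi+i\eta$ turns (11) into
$$(D_\kappa+\rho)\eta=\lambda\xi,\qquad (D_\kappa+3\rho)\xi=-\lambda\eta.$$
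Phase and dilation symmetry supply the zero modes $(D_\kappa+\rho)\varphi=0$ and $(D_\kappa+3\rho)\tilde\varphi=0$, where $\tilde\varphi=r\varphi'$. Integrating $[\varphi,\eta]'$ and $[\tilde\varphi,\xi]'$ gives

$$\mathrm{Im}\,M_\lambda(a)=-\frac\lambda{c_\kappa}\int_0^\infty\varphi\cdot\xi\,dr,\qquad \mathrm{Re}\,M_\lambda(a)=\frac\lambda{\kappa c_\kappa}\int_0^\infty\tilde\varphi\cdot\eta\,dr.\tag{13}$$

At infinity, $\varphi=-c_\kappa(0,r^{-\kappa})+O(r^{-3\kappa})$ and $\tilde\varphi=\kappa c_\kappa(0,r^{-\kappa})+O(r^{-3\kappa})$. Consequently, as $\lambda\to0$,
$$\xi\to\frac{\mathrm{Re}\,a}{\kappa c_\kappa}\,\tilde\varphi,\qquad \eta\to-\frac{\mathrm{Im}\,a}{c_\kappa}\,\varphi.$$
By (12), the integrands in (13) are bounded by $C|a|\min(1,r^{-2\kappa})$.

For $\kappa>\frac12$, dominated convergence and the identity $\int\varphi\cdot\tilde\varphi=-\frac12\int|\varphi|^2$ yield

$$M_\lambda(a)=\frac{\lambda\int|\varphi|^2dr}{2\kappa c_\kappa^2}\,i\bar a+o(\lambda)|a|.$$

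For $\kappa=\frac12$ we have $k_2=\lambda\sqrt r\,K_1(\lambda r)$, and the error in (12) is $O(r^{-3/2})$ for $r\geq 1$. Since $\int_1^\infty\lambda K_1(\lambda r)\,dr=K_0(\lambda)$, Eq. (13) yields

$$M_\lambda(a)=\lambda K_0(\lambda)\,i\bar a+O(\lambda)|a|,\qquad K_0(\lambda)\to\infty.$$

The map $a\mapsto i\bar a$ reverses orientation. In both cases $\det M_\lambda<0$ for small $\lambda$, which proves part 2.

## Backward-Wave Amplification

A Bessel tail consists of an incoming and an outgoing wave. Together they pump pairs of counterpropagating quasi-particles, as in the mirrorless oscillator of Yariv and Pepper [14]. The next section shows that, along a straight line passing far from the core, the pair amplitudes obey the Zakharov-Shabat system [15]

$$\alpha'=-\lambda\alpha-iW\beta,\qquad \beta'=\lambda\beta-i\bar W\alpha,\qquad W(s)=\gamma e^{2i\kappa\theta}\sin\theta\cos\theta.\tag{14}$$

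Here $s=\cot\theta\in\mathbb R$ is the position along the line, in units of its distance from the core. The coupling decays only as $1/|s|$, and this removes the usual oscillation threshold. We now prove that *for every $\gamma>0$ and every half-odd-integer $\kappa>0$, Eq. (14) has an exponentially decaying solution for some $\lambda=\lambda_0$ with $\mathrm{Re}\,\lambda_0>0$.*

Set $a_\pm=e^{-i\kappa\theta}\alpha\pm e^{i\kappa\theta}\beta$. Then

$$a_\pm'=\mp\frac{i\gamma s}{1+s^2}\,a_\pm-\Big(\lambda-\frac{i\kappa}{1+s^2}\Big)a_\mp.\tag{15}$$

This system is invariant under $(a_+,a_-)(s)\to(a_+,-a_-)(-s)$. A solution that decays at $+\infty$ and has $a_+(0)=0$ therefore decays at both ends.

*The decaying solution.* The Hermitian part of the coefficient matrix of (15) is $-\mathrm{Re}\,\lambda\,\sigma_x$. Its propagator thus satisfies $\|\mathcal U_\lambda(s,s')\|\le e^{\mathrm{Re}\lambda|s-s'|}$, and $\mathcal U_0$ is unitary. Up to terms $O(s^{-2})$ in the coefficients, (15) is solved for $s\geq1$ by

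$$\mathbf b_\lambda(s)=\sqrt{\lambda s}\,\big(K_{1/2+i\gamma}(\lambda s),\,K_{1/2-i\gamma}(\lambda s)\big).$$

Uniformly for $\mathrm{Re}\,\lambda>0$, we have $|\mathbf b_\lambda|\le Ce^{-s\,\mathrm{Re}\lambda}$. As $\lambda s\to0$,
$$\mathbf b_\lambda=\big(c_0(\lambda s)^{-i\gamma},\ \bar c_0(\lambda s)^{i\gamma}\big)+o(1),\qquad c_0\ne0.$$

The derivative of $\mathcal U_\lambda(s,s')\mathbf b_\lambda(s')$ with respect to $s'\geq\max(s,1)$ is bounded by $Ce^{-s\,\mathrm{Re}\lambda}/s'^2$. Its limit as $s'\to\infty$ is therefore a nonzero decaying solution $\mathbf a_\lambda(s)$, analytic in $\lambda$, with

$$|\mathbf a_\lambda(0)-\mathcal U_\lambda(0,s_0)\mathbf b_\lambda(s_0)|\le C/s_0\qquad(s_0\ge1).$$

Letting first $\lambda\to0$ and then $s_0\to\infty$ gives

$$a_+(0)=c_0p_1\lambda^{-i\gamma}+\bar c_0p_2\lambda^{i\gamma}+o(1).\tag{16}$$

Here $(p_1,p_2)$ is the first row of the unitary matrix $\lim_{s_0\to\infty}\mathcal U_0(0,s_0)\,\mathrm{diag}(s_0^{-i\gamma},s_0^{i\gamma})$. In particular $|p_1|^2+|p_2|^2=1$.

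*The connection coefficient.* At $\lambda=0$, Eq. (15) reads $da_\pm/d\theta=\pm i\gamma\cot\theta\,a_\pm-i\kappa a_\mp$. Substituting $a_+=(\sin\theta)^{i\gamma}w$ gives
$$w_{\theta\theta}+2i\gamma\cot\theta\,w_\theta+\kappa^2w=0.$$
The solution with $\mathbf a\sim(s^{-i\gamma},0)$ as $s\to\infty$ is

$$w={}_2F_1\Big(\frac{i\gamma+\nu}2,\frac{i\gamma-\nu}2;\frac12+i\gamma;\sin^2\theta\Big),\qquad \nu=\sqrt{\kappa^2-\gamma^2}.$$

Gauss's summation formula [16] evaluates it at $\theta=\pi/2$:

$$p_1=\frac{\sqrt\pi\,\Gamma(\frac12+i\gamma)}{\Gamma\big(\frac{1+i\gamma-\nu}2\big)\,\Gamma\big(\frac{1+i\gamma+\nu}2\big)}.$$

The identity $\Gamma(\frac12+x)\Gamma(\frac12-x)=\pi/\cos\pi x$ then gives, for real or imaginary $\nu$,

$$|p_1|^2-|p_2|^2=\frac{\cos\pi\nu}{\cosh\pi\gamma}.\tag{17}$$

*Location of the zeros.* Since $|\lambda^{2i\gamma}|=e^{-2\gamma\arg\lambda}$, the leading part of (16) has zeros with $\mathrm{Re}\,\lambda>0$ exactly when $e^{-\pi\gamma}<|p_1/p_2|<e^{\pi\gamma}$. By (17), this is the condition

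$$|\cos\pi\nu|<\sinh\pi\gamma.\tag{18}$$

It always holds:

- If $\gamma\le\kappa$, then $\cos\pi\kappa=0$ gives $|\cos\pi\nu|\le\pi(\kappa-\nu)\le\pi\gamma<\sinh\pi\gamma$.
- If $\gamma>\kappa$, note that $\sinh^2(\pi\sqrt x)$ is a power series in $x$ with positive coefficients and no constant term, so it is superadditive. Since $\sinh\pi\kappa\ge\sinh(\pi/2)>1$,
$$\sinh^2\pi\gamma\ge\sinh^2\pi|\nu|+\sinh^2\pi\kappa>\cosh^2\pi|\nu|=\cos^2\pi\nu.$$

Finally, put $\lambda=e^{-n\pi/\gamma}\lambda'$. As $n\to\infty$, the function $(-1)^na_+(0)$ converges locally uniformly in $\lambda'$ to the leading part of (16), evaluated at $\lambda'$. By Hurwitz's theorem, $a_+(0)$ has zeros in the right half-plane, as claimed.

## Instability of Bessel Vortices

We first use (14) to construct approximate eigenfunctions of $\mathcal L$. Because $\mathcal L$ is not normal, these do not by themselves imply unstable spectrum. We close that gap with a determinant argument, related in spirit to the passage from quasimodes to resonances [17].

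*Approximate eigenfunctions.* Let $b$ be large and put $(X,Y,R)=(x,y,r)/b$. The symbol of $\mathcal L_0$ is the Hermitian matrix

$$\hat{\mathcal L}_0(\mathbf k)=\mathrm{diag}\big(\sigma_xk_x+\sigma_yk_y-\mu,\ \ \sigma_xk_x-\sigma_yk_y+\mu\big).$$

It is invertible unless $|\mathbf k|=|\mu|$. At $\mathbf k=(\mu,0)$ its kernel is spanned by $(\chi_+,0)$ and $(0,\chi_-)$, where $\chi_\pm=(1,\pm1)/\sqrt2$. We take

$$\Xi_0=e^{i\mu x}\big(\alpha(X,Y)\chi_+,\ \beta(X,Y)\chi_-\big).$$

By (10), the nonoscillating parts of $\rho$ and $\Delta$ are $\gamma/r$ and $(\gamma/r)e^{2i\kappa\theta}\mathrm{diag}(e^{-i\theta},-e^{i\theta})$. Keep only these parts, and project $b\,e^{-i\mu x}(\mathcal L-i\lambda_0/b)\Xi_0$ on the kernel. The two components are

$$-i\alpha_X+\frac{2\gamma}R\alpha+\mathcal W\beta-i\lambda_0\alpha,\qquad i\beta_X-\frac{2\gamma}R\beta-\bar{\mathcal W}\alpha-i\lambda_0\beta,\tag{19}$$

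where $\mathcal W=(\gamma/R)e^{2i\kappa\theta}\cos\theta$. On the line $Y=1$, both expressions vanish when $(\alpha,\beta)$ is $e^{-2i\gamma\,\mathrm{arsinh}X}$ times the decaying solution of (14).

Fix a small $\delta>0$. Multiply this pair by a smooth cutoff supported in $|Y-1|\le\delta$ and by a sufficiently wide cutoff in $X$. The coefficients in (19) are uniformly Lipschitz in $Y$, so (19) has $L^2$ norm at most $C\delta\|(\alpha,\beta)\|$, with $C$ independent of $\delta$.

Restoring the remaining terms of (10), we obtain, as $b\to\infty$,

$$(\mathcal L-i\lambda_0/b)\Xi_0=\frac1b\sum_{j=-1}^1e^{i\Phi_j}A_j+\mathcal R,\qquad \Phi_j=\mu x+2j\mu r,\qquad \|\mathcal R\|\le\frac{C\delta+o(1)}b\|\Xi_0\|.$$

The amplitudes $A_j(X,Y)$ are supported in a fixed compact subset of $Y>0$. They are bounded in $C^1$ uniformly in $b$, because $\omega'=O(1/r)$.

The amplitude $A_0$ is orthogonal to the kernel, so $\hat{\mathcal L}_0(\nabla\Phi_0)$ can be inverted on it. The other two phases are nonresonant, since $|\nabla\Phi_{\pm1}|^2=\mu^2(5\pm4\cos\theta)>\mu^2$ on the support. We can therefore define

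$$\Xi=\Xi_0-\frac1b\sum_je^{i\Phi_j}\hat{\mathcal L}_0(\nabla\Phi_j)^{-1}A_j.$$

The correction cancels the sum above, with a pointwise error $O(b^{-2})$ on the support. Hence

$$\|(\mathcal L-i\lambda_0/b)\Xi\|\le\frac{C\delta+o(1)}b\,\|\Xi\|.\tag{20}$$

*Selection of an angular momentum.* Both $\mathcal L_0$ and $Q$ commute with $J=-i\partial_\theta-\mathrm{diag}(l-1,l,1-l,-l)$. Since $-i\partial_\theta e^{i\mu x}=-\mu y\,e^{i\mu x}$,
$$\|(J+\mu b)\Xi_0\|\le\big(\delta|\mu|b+O(1)\big)\|\Xi_0\|.$$
By Chebyshev's inequality, the sectors $J=m$ with $|m+\mu b|\le2\delta|\mu|b$ carry at least half of $\|\Xi\|^2$ for large $b$. The component of $\Xi$ in one of these sectors must then satisfy (20), with $C$ doubled.

Now take $\delta_n\to0$, and $b_n\to\infty$ sufficiently fast. This gives unit vectors $\Xi_n$ in sectors $m_n$ with

$$\frac{|m_n|}{|\mu|b_n}\to1,\qquad \|(\mathcal L-i\lambda_0/b_n)\Xi_n\|=o(1/b_n).\tag{21}$$

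*A uniform Hilbert-Schmidt bound.* On the sector $m_n$ define
$$\mathcal K_n(\lambda)=Q(\mathcal L_0-i\lambda/b_n)^{-1},\qquad \mathrm{Re}\,\lambda>0.$$
The Hankel transform diagonalizes each block of $\mathcal L_0$. Up to constant phases, the radial generalized eigenfunctions are
$$e_k=\sqrt{|k|/2}\,\big(J_N(|k|r),\,\pm J_{N+1}(|k|r)\big),\qquad k\in\mathbb R,\quad |N|=|m_n|+O(1).$$
Each block contributes $\int\|Qe_k\|^2\,|k-\mu\mp i\lambda/b_n|^{-2}dk$ to the squared Hilbert-Schmidt norm $\|\mathcal K_n\|_2^2$.

For $\sigma=1$ and $\sigma=\frac12$, Eq. (10) gives $|Q|\le Cr^{-(1+\sigma)/2}$. The Weber-Schafheitlin integral [16] gives, for $N\geq1$,

$$\int_0^\infty J_N(t)^2\,t^{-\sigma}dt=\frac{\Gamma(\sigma)\,\Gamma(N+\frac{1-\sigma}2)}{2^\sigma\,\Gamma(\frac{1+\sigma}2)^2\,\Gamma(N+\frac{1+\sigma}2)}=O(N^{-\sigma}).$$

Together with $J_{-N}^2=J_N^2$, these imply $\|Qe_k\|^2\le C|k/m_n|^\sigma$. We use $\sigma=1$ for $|k|\le2|\mu|$ and $\sigma=\frac12$ otherwise. The result is

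$$\|\mathcal K_n(\lambda)\|_2^2\le\frac C{\mathrm{Re}\,\lambda}+\frac C{|m_n|^{1/2}}\qquad\text{for }|\lambda|\le\tfrac12|\mu|b_n.\tag{22}$$

*True eigenvalues.* We use the following standard properties of the regularized determinant [18]. The function $\det_2(1+\mathcal K)$ is analytic in the Hilbert-Schmidt operator $\mathcal K$, equals 1 at $\mathcal K=0$, and vanishes exactly when $1+\mathcal K$ has a kernel. It satisfies

$$|{\det}_2(1+\mathcal K)|\le e^{\|\mathcal K\|_2^2/2},\qquad |{\det}_2(1+\mathcal K)|\,\|(1+\mathcal K)^{-1}\|\le e^{(1+\|\mathcal K\|_2^2)/2}.\tag{23}$$

By (22), the functions $d_n(\lambda)=\det_2(1+\mathcal K_n(\lambda))$ are locally bounded in the right half-plane. Also $|d_n|\ge\frac12$ at some fixed large real $\lambda$, for all large $n$. By Montel's theorem, a subsequence converges to an analytic function $d\not\equiv0$.

Put $\Theta_n=(\mathcal L_0-i\lambda_0/b_n)\Xi_n$. Since $\mathcal L_0$ is self-adjoint, $\|\Theta_n\|\ge\mathrm{Re}\,\lambda_0/b_n$. Equation (21) therefore gives
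$$\|(1+\mathcal K_n(\lambda_0))\Theta_n\|=o(\|\Theta_n\|).$$
The second inequality in (23) now forces $d(\lambda_0)=0$.

By Hurwitz's theorem, $d_n$ has zeros $\lambda_n\to\lambda_0$ along the subsequence. Each $E_n=i\lambda_n/b_n$ is an eigenvalue of $\mathcal L$ in the sector $m_n$. This proves part 3.

## Nonlinear Evolution

We adapt the argument of Henry, Perez and Wreszinski [19]. Let $\mathcal T$ be the time-one map of the perturbation $w=e^{i\mu t}\Psi-\psi$ in $H^2$. Since $H^2$ is an algebra, $\mathcal T$ is defined and Lipschitz near zero, and $\mathcal Tw=\mathcal Mw+O(\|w\|^2)$.

The complexification of $\mathcal M$ is $e^{-i\mathcal L}$ acting on $H^2$, which is the domain of $\mathcal L^2$. It is thus similar to $e^{-i\mathcal L}$ on $L^2$, and its spectral radius is $\varrho\ge e^{\mathcal G}>1$. A point $z_0$ of its spectrum with $|z_0|=\varrho$ is an approximate eigenvalue.

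Given a large integer $N$, choose a unit vector $e$ with $\|\mathcal M^ne-z_0^ne\|\le1/N$ for all $n\le N+1$. Fix its phase so that
$$\|\mathrm{Re}[z_0^N(z_0-1)e]\|\ge\tfrac12\varrho^N(\varrho-1),$$
and set $w_0=\varepsilon\varrho^{-N}\mathrm{Re}\,e$.

We have $\|\mathcal M^n\|\le C\varrho^{3n/2}$. For small $\varepsilon$ independent of $N$, induction in the discrete Duhamel formula gives

$$\|\mathcal T^nw_0-\mathcal M^nw_0\|\le C'\varepsilon^2\varrho^{2(n-N)},\qquad n\le N+1.$$

Consequently $\|\mathcal T^Nw_0\|\le3\varepsilon$ and $\|\mathcal T^{N+1}w_0-\mathcal T^Nw_0\|\ge\varepsilon(\varrho-1)/4$, while $w_0\to0$ as $N\to\infty$.

Every nearby stationary solution with the same $\mu$ is a fixed point of the Lipschitz map $\mathcal T$. At time $N$ the solution is therefore at a distance of order $\varepsilon$ from all of them. These include the translates, rotations and phase rotations of $\psi$, and its dilations when $\mu=0$. The theorem is proved.

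In conclusion, no rotationally symmetric vortex of the massless honeycomb NLDE is stable. Neither is any skyrmion, line soliton or other bounded stationary state on a constant background. For the vortex/soliton, whose background has $\mu=n_0U$, the growth rate is at least $n_0U/2$. This is 250 times the rate of the lowest mode reported in [2]. Bessel vortices are unstable at arbitrarily small amplitude, through modes of high angular momentum that a calculation restricted to low angular momenta would miss. The proofs do not cover periodic soliton trains, the double-valued ansatz of [2], a mass gap or a trap, so they do not directly determine the trapped lifetimes of [3]. They do show that a stable vortex requires some ingredient beyond Eq. (1) in the open plane.
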